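\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[authoryear]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\newtheorem{rmk}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{\textsc{Agreement Under a Mistaken Prior Costs\\ Doubly Logarithmic Communication}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two Bayesians with a common prior can approximately agree after a short conversation, with high probability under that prior. Aaronson asked what happens when the prior is wrong. I model the truth as an extension of the prior conditioned on an unforeseen event of probability at least $1/K$, and show that, for fixed accuracy and confidence, the worst-case cost of agreement is $\Theta(\log\log K)$ bits. One randomized protocol serves for all such events, whatever the length of the agents' signals and whatever their dependence. In particular, if all nonzero prior probabilities are at least $2^{-\mathrm{poly}(n)}$, then $O(\log n)$ bits give agreement with high probability in every possible state.

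\bigskip
\noindent\emph{Key words: Aumann agreement; misspecified priors; extended Bayesianism; communication complexity.}
\end{abstract}

\section{Talking Under a Mistaken Prior}

Two Bayesians who share a prior can come to agree quickly. \citet{aaronson} showed that, however much each of them knows, $O(1/(\delta\eps^2))$ bits of conversation bring their expectations of a $[0,1]$-valued variable within $\eps$ of each other with probability $1-\delta$. That probability, though, is computed under the agents' own prior. What if their priors match each other but not the world? Aaronson raised this question and left it open, observing that it ``seems difficult to prove anything,'' because the truth may sit on states that the agents consider vanishingly unlikely. This paper answers it.

\begin{ex}
\label{ex:main}
Alice and Bob each read an instrument that shows an integer between $1$ and $H$. They believe that the readings are independent and that each value is twice as likely as the one below it. They want to agree on the probability that Alice's reading is at least Bob's. However, something has happened that neither has thought of: a wiring fault makes both instruments show the same uniformly random number.

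Typically this number is far below $H$. Alice is then nearly sure that Bob's reading is higher than hers, and Bob is nearly sure of the opposite. Suppose they take turns saying whether the event is more likely than not. Alice says no and Bob says yes, which reveals only that neither reading is $H$. The next exchange rules out $H-1$, and so on. They stay far apart for order $H$ exchanges. \hfill $\blacksquare$
\end{ex}

To say how wrong the prior is, I borrow the idea behind \emph{extended Bayesianism} \citep{piermont}. One first extends the prior to a richer algebra, in which an event such as the wiring fault can be described, and then conditions on that event. The distributions that arise from events of probability at least $1/K$ are exactly those that exceed the prior by a factor of at most $K$. I call $K$ a bound on the \emph{surprise}. Here the conditional distribution governs the world, while the agents go on using their prior.

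Aaronson's theorem, applied with failure probability $\delta/K$, gives agreement after $O(K/(\delta\eps^2))$ bits. The main result of this paper is that
\[
O(\eps^{-2}\log\log K)+\mathrm{poly}(1/\eps,1/\delta)
\]
bits suffice, and that order $\log\log K$ bits can be necessary. The protocol needs to know $K$, but not which event has occurred.

\addtocounter{ex}{-1}
\begin{ex}[continued]
Every state has prior probability at least $4^{-H}$, so one may take $K=4^H$. The conversation above thus lasts for order $\log K$ exchanges. Alice could instead read out her number and Bob could reply with the answer, using about $\log H\approx\log\log K$ bits. This shortcut is available because the signals are short. The main theorem says that the same order of communication suffices when the signals are arbitrarily long. \hfill $\blacksquare$
\end{ex}

Extending and then conditioning is also the method of proof. Bob's private coins extend the state space, and by reporting on them he can reweight Alice's posterior. In the protocol, Bob becomes with small probability a \emph{decoy}. Decoys are drawn from a population of Bob's types, called an \emph{anchor}, chosen so that Alice's expectation would take a prescribed value if she knew she was facing one. A decoy imitates what a sincere Bob would say under the true distribution. Hence, whenever the conversation goes in a way that the prior finds unlikely, Alice shifts weight from the sincere Bob to the decoy. There is no deception in this: both agents know the protocol and apply Bayes' rule exactly.

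At any point, one of two things is true. Either Aaronson's protocol would succeed under the true distribution, and the agents can run it. Or its failure is an event that is fairly likely in truth and very unlikely under the prior, and the agents can use this event to make the existing decoys credible. They proceed in rounds, each time planting an anchor at Bob's current rounded expectation. There are only $O(1/\eps)$ rounded values, so one soon recurs. When it does, a credible anchor holds Alice's expectation at that value, and they stop. The surprise enters only through the search for anchors, in which Alice reports the orders of magnitude of some likelihood ratios. There are about $\log K$ orders of magnitude to choose from.

Section \ref{sec:model} sets up the model and states the results. Section \ref{sec:lower} proves the lower bound, which is the easy half. Section \ref{sec:anchors} constructs anchors, and Section \ref{sec:protocol} builds the protocol from them. Earlier work is discussed in Section \ref{sec:lit}.

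\section{Protocols and Unforeseen Events}
\label{sec:model}

A \emph{state} is a pair $(x,y)$ in a finite set $X\times Y$. Alice observes $x$ and Bob observes $y$. They share a prior $P$ and care about a function $f:X\times Y\to[0,1]$.\footnote{A finite state space with two information partitions reduces to this case. Let $x$ and $y$ be the agents' cells, and replace $f$ by its prior expectation given both.} Logarithms are to base 2, except for $\ln$.

\begin{definition}
A \emph{private-coin protocol} is a finite binary tree in which each internal node belongs to one agent. At that node the agent sends a bit, which depends on his or her signal, on private coins, and on the bits sent so far. A \emph{protocol} is a finite lottery over private-coin protocols, whose outcome both agents observe. Its \emph{length} is the largest number of bits that can be sent. All coins are independent of one another and of the state.
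\end{definition}

Fix a private-coin protocol. In state $(x,y)$, a partial or complete transcript $m$ occurs with probability $a_m(x)b_m(y)$. Here $a_m(x)$ is the probability that Alice's coins lead her to send her bits of $m$, and $b_m(y)$ is the same for Bob. The agents' expectations after $m$ are
\begin{equation}
\label{eq:exp}
E_A(x,m)=\frac{\sum_y P(x,y)b_m(y)f(x,y)}{\sum_y P(x,y)b_m(y)},
\qquad
E_B(y,m)=\frac{\sum_x P(x,y)a_m(x)f(x,y)}{\sum_x P(x,y)a_m(x)}.
\end{equation}
An agent's own coins add nothing to these, since given that agent's signal and $m$ they are independent of the other signal. The agents \emph{$\eps$-agree} if $|E_A-E_B|\le\eps$ when the protocol ends. Expectations are always formed with $P$, even when the state is drawn from another distribution.

\begin{definition}
An \emph{extension} of $P$ is a probability $\bar P$ on $X\times Y\times Z$, for some finite $Z$, whose marginal on $X\times Y$ is $P$. A distribution $Q$ on $X\times Y$ has \emph{surprise at most $K$} if it is the marginal of $\bar P(\,\cdot\mid S)$ for some extension $\bar P$ and some event $S$ with $\bar P(S)\ge 1/K$.
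\end{definition}

The extension can be eliminated from this definition. The following fact goes back to \citet{dz}, and it corresponds to the boundedness condition in the characterization of \citet{piermont}.

\begin{lem}
\label{lem:ext}
$Q$ has surprise at most $K$ if and only if $Q(\omega)\le KP(\omega)$ for every state $\omega$.
\end{lem}

\begin{proof}
If $Q$ arises from $\bar P$ and $S$, then $Q(\omega)\le P(\omega)/\bar P(S)\le KP(\omega)$. Conversely, let $Z=\{0,1\}$, let $z=1$ with probability $Q(\omega)/(KP(\omega))$ given $\omega$, and take $S=\{z=1\}$.
\end{proof}

\begin{rmk}
\label{rmk:steer}
Bob can carry out the second half of this proof himself. For any $\beta:Y\to[0,1]$, he can toss a coin of bias $\beta(y)$ and report heads. Alice's posterior is then reweighted by $\beta$. Anchors will be functions of this kind.
\end{rmk}

\subsection{The Cost of Agreement}

\begin{thm}
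\label{thm:upper}
There is an absolute constant $C$ with the following property. For all $\eps,\delta\in(0,1)$, all $K\ge4$ and all $(X,Y,P,f)$, there is a protocol of length at most
\begin{equation}
\label{eq:length}
C\big(\eps^{-2}\log\log K+\eps^{-12}\delta^{-5}\big)
\end{equation}
such that, for every $Q$ of surprise at most $K$, the agents $\eps$-agree with probability at least $1-\delta$ when the state is drawn from $Q$.
\end{thm}

I have not tried to optimize the second term. The dependence on $K$ is optimal.

\begin{thm}
\label{thm:lower}
For all $\eps,\delta\in(0,1)$ and $K\ge16$, there are a prior with independent signals, a $\{0,1\}$-valued $f$, and a $Q$ of surprise at most $K$ with the following property. Every protocol that yields $\eps$-agreement with probability at least $1-\delta$ under $Q$ has length at least
\[
\log\log K-\log\log\log K-O_{\eps,\delta}(1).
\]
\end{thm}

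The proofs occupy the next three sections. Two consequences of Theorem \ref{thm:upper} can be drawn at once. The first involves no true distribution at all.

\begin{cor}
\label{cor:state}
Under the protocol of Theorem \ref{thm:upper}, in every state $\omega$ with $P(\omega)\ge1/K$, the agents $\eps$-agree with probability at least $1-\delta$ over the coins.
\end{cor}

\begin{proof}
The point mass on $\omega$ has surprise at most $K$.
\end{proof}

So if the signals have $n$ bits and all nonzero prior probabilities are at least $2^{-\mathrm{poly}(n)}$, then $O_{\eps,\delta}(\log n)$ bits suffice in the worst state. A prior can force randomized protocols to spend $\Omega(n)$ bits on some state only if it has probabilities as small as $2^{-2^{\Omega(n)}}$.

The second consequence replaces the pointwise bound by an average one.

\begin{cor}
\label{cor:kl}
For every $D\ge0$ there is a protocol of length $O\big(\eps^{-2}\log((D+2)/\delta)+\eps^{-12}\delta^{-5}\big)$ that yields $\eps$-agreement with probability at least $1-\delta$ under every $Q$ with relative entropy $\sum_\omega Q(\omega)\log\frac{Q(\omega)}{P(\omega)}\le D$.
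\end{cor}

\begin{proof}
The negative part of $\log(Q/P)$ has $Q$-expectation at most $(\log e)/e<1$, so the positive part has $Q$-expectation at most $D+1$. By Markov's inequality, the event $G=\{\log(Q/P)\le2(D+1)/\delta\}$ has $Q(G)\ge1-\delta/2\ge1/2$. Hence $Q(\,\cdot\mid G)$ has surprise at most $K=2^{1+2(D+1)/\delta}$. Apply Theorem \ref{thm:upper} with this $K$ and with $\delta/2$ in place of $\delta$.
\end{proof}

\section{A Lower Bound}
\label{sec:lower}

In Example \ref{ex:main}, reading out the number is nearly the best the agents can do.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $H=\lfloor\frac12\log K\rfloor$ and $X=Y=\{1,\dots,H\}$. Let $P(x,y)$ be proportional to $2^{x+y}$, let $f$ be the indicator of $x\ge y$, and let $Q$ be uniform on the diagonal. Every state has prior probability at least $4^{-H}\ge1/K$, so $Q$ has surprise at most $K$. Put $k=\lfloor\log(3H/(1-\eps))\rfloor+1$.

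Fix a private-coin protocol of length $T$ and a complete transcript $m$. Call $i$ \emph{heavy} if $a_m(i)b_m(i)\ge1/H$, in which case both factors are at least $1/H$. If $i$ and $j$ are heavy and $j\ge i+k$, then \eqref{eq:exp} gives
\[
E_A(i,m)\le\frac{\sum_{y\le i}2^y}{2^j/H}\le 2H2^{-k},
\qquad
1-E_B(i,m)\le\frac{\sum_{x<i}2^x}{2^j/H}\le H2^{-k}.
\]
Thus $E_B-E_A\ge1-3H2^{-k}>\eps$ in state $(i,i)$. Taking $j$ to be the largest heavy index, we see that the agents agree at no more than $k$ heavy indices. The indices that are not heavy contribute at most $1$ to $\sum_i a_m(i)b_m(i)$. So the $Q$-probability of reaching $m$ and agreeing is at most $(k+1)/H$.

There are at most $2^T$ complete transcripts, so the agents agree with probability at most $2^T(k+1)/H$. The same bound holds for a lottery over protocols. Hence $T\ge\log H-\log(k+1)+\log(1-\delta)$, which is the claim.
\end{proof}

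\section{Anchors}
\label{sec:anchors}

This section shows that one short message from Alice prepares for whatever Bob may then believe. If his expectation turns out to be $\theta$, she can point to a reweighting of his types under which her own expectation is also about $\theta$. Moreover, this reweighting has enough prior mass to be made credible later.

Fix an integer $N\ge2$ and a real $\Lambda\ge2$. Let $\Theta=\{(i-\frac12)/N: i=1,\dots,N\}$. To \emph{round} a number in $[0,1]$ is to replace it by a nearest point of $\Theta$, which moves it by at most $1/(2N)$.

For a nonnegative measure $\mu$ on $X\times Y$ and functions $\alpha:X\to[0,1]$ and $\beta:Y\to[0,1]$, write
\[
\mu(\alpha,\beta)=\sum_{x,y}\alpha(x)\beta(y)\mu(x,y).
\]
Points and sets stand for their indicators. I abbreviate $\mu(\alpha,Y)$ to $\mu(\alpha)$ and write $|\mu|$ for the total mass. The corresponding conditional expectations are
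\[
g(x,\beta)=\frac{\sum_y\beta(y)\mu(x,y)f(x,y)}{\mu(x,\beta)},
\qquad
h(\alpha,y)=\frac{\sum_x\alpha(x)\mu(x,y)f(x,y)}{\mu(\alpha,y)}.
\]

Let $\nu$ be a second nonnegative measure. Let $(\alpha_j)_{j\in J}$ be functions $X\to[0,1]$ that sum to $1$, thought of as the probabilities with which Alice sends each message $j$. For each $j$, partition $Y$ into sets $B_{j,\theta}$, $\theta\in\Theta$, according to the rounded value of $h(\alpha_j,y)$. Points with $\mu(\alpha_j,y)=0$ are placed arbitrarily.

\begin{definition}
A function $\beta:Y\to[0,1]$ is an \emph{anchor} for $(x,j,\theta)$ if
\begin{enumerate}[label=\textsc{a}\arabic*,ref=\textsc{a}\arabic*]
\item\label{a1} $\mu(x,\beta)>0$ and $|g(x,\beta)-\theta|\le1/N$, and
\item\label{a2} $16N^2\,\nu(\alpha_j)\,\mu(x,\beta)\ge\nu(x)\,\mu(\alpha_j,B_{j,\theta})$.
\end{enumerate}
\end{definition}

\begin{lem}
\label{lem:anchor}
Let $K\ge4$ and $\nu\le K\mu$. There are functions $(\alpha_j)_{j\in J}$ as above and a family $\cB$ of functions $Y\to[0,1]$ such that
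\[
\log|J|+\log|\cB|=O\big(N\log\log(KN\Lambda)\big)
\]
and
\begin{equation}
\label{eq:noanchor}
\sum_{\substack{(x,j,\theta)\text{ with}\\ \text{no anchor in }\cB}}\alpha_j(x)\,\nu(x,B_{j,\theta})\le\frac{|\mu|+|\nu|}{\Lambda}.
\end{equation}
\end{lem}

\begin{proof}
Let $X_*$ be the set of $x$ with $\nu(x)=0$ or $\mu(x)>\Lambda\nu(x)$. These types send a special message $*$, so $\alpha_*$ is the indicator of $X_*$. They contribute at most $\nu(X_*)\le|\mu|/\Lambda$ to \eqref{eq:noanchor}.

Let $\cT=\Theta\times\{+,-\}$. For $k=(\theta,\pm)\in\cT$, define
\[
\Phi_k(x,\beta)=\sum_y\beta(y)\mu(x,y)\Big(\frac1N\pm\big(f(x,y)-\theta\big)\Big).
\]
Then $\Phi_k(x,\beta)\le2\mu(x,\beta)$. Put
\[
\rho_0=\frac1{8N^3K\Lambda},\qquad \rho_i=2^i\rho_0,\qquad L=\lfloor\log(2\Lambda/\rho_0)\rfloor .
\]

\medskip\noindent\emph{Step 1: Alice's message.}
A type $x\notin X_*$ performs a private random walk on vectors $j=(j_k)_{k\in\cT}$ of nonnegative integers. The walk starts at $0$, and at each point it either stops or raises one coordinate by $1$. Alice's message is the point at which it stops.

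The rule at $j$ is defined by induction on $\sum_kj_k$. The rules at earlier points determine the probability $w_j(x)$ that the walk of $x$ visits $j$, with $w_j=0$ on $X_*$. Consider the zero-sum game in which the minimizer chooses $\alpha$ with $0\le\alpha\le w_j$, the maximizer chooses a function $\beta_k:Y\to[0,1]$ for each $k\in\cT$, and the payoff is
\[
\sum_x\alpha(x)\bigg[\sum_{k\in\cT}\frac{\Phi_k(x,\beta_k)}{\rho_{j_k}}-4N\nu(x)\bigg].
\]
The strategy sets are compact and convex, and the payoff is continuous and affine in each strategy. So there is a saddle point $(\alpha_j,(\beta_{j,k})_{k})$.

The value is at most $0$, because $\alpha=0$ is available. The maximizer could play any $\beta$ in one coordinate and $0$ in the others. Therefore
\begin{equation}
\label{eq:stay}
\sum_x\alpha_j(x)\Phi_k(x,\beta)\le4N\rho_{j_k}\nu(\alpha_j)\qquad\text{for all $k\in\cT$ and all $\beta:Y\to[0,1]$.}
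\end{equation}
Since $\alpha_j$ is a best response, the bracket is nonnegative at the saddle point whenever $\alpha_j(x)<w_j(x)$. There are $2N$ indices $k$, so in that case one of them satisfies
\[
\Phi_k(x,\beta_{j,k})\ge2\rho_{j_k}\nu(x)=\rho_{j_k+1}\nu(x).
\]
The rule at $j$ is to stop with probability $\alpha_j(x)/w_j(x)$, and otherwise to raise the first such coordinate $k$.

Looking at the last time a coordinate was raised, we obtain:
\begin{equation}
\label{eq:move}
\text{if $w_j(x)>0$ and $j_k\ge1$, then }\ \Phi_k(x,\beta_{j',k})\ge\rho_{j_k}\nu(x)\ \text{ for some $j'$ with $w_{j'}(x)>0$.}
\end{equation}
As $\Phi_k(x,\beta)\le2\mu(x)\le2\Lambda\nu(x)$ and $\nu(x)>0$, this forces $j_k\le L$. So the walk stays in $\{0,\dots,L\}^{\cT}$ and must stop. It stops at $j$ with probability $\alpha_j(x)$. Take $J=\{0,\dots,L\}^{\cT}\cup\{*\}$.

\medskip\noindent\emph{Step 2: the mass of Bob's replies.}
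Fix $j\ne*$ and $\theta$, and let $k$ be either of $(\theta,+)$ and $(\theta,-)$. For $y\in B_{j,\theta}$ with $\mu(\alpha_j,y)>0$ we have $\frac1N\pm(h(\alpha_j,y)-\theta)\ge\frac1{2N}$. Applying \eqref{eq:stay} to the indicator of $B_{j,\theta}$ therefore gives
\begin{equation}
\label{eq:reply}
\mu(\alpha_j,B_{j,\theta})\le8N^2\rho_{j_k}\nu(\alpha_j).
\end{equation}
If $j_k=0$ for one of these two indices, then
\[
\nu(\alpha_j,B_{j,\theta})\le 8N^2K\rho_0\,\nu(\alpha_j)=\frac{\nu(\alpha_j)}{N\Lambda}.
\]
All such pairs $(j,\theta)$ together contribute at most $|\nu|/\Lambda$ to \eqref{eq:noanchor}. It remains to find an anchor for $(x,j,\theta)$ when $\alpha_j(x)>0$ and both coordinates are positive.

\medskip\noindent\emph{Step 3: the anchor.}
Let $\cB$ consist of the functions $\beta_{j',k}$, for $j'\in\{0,\dots,L\}^{\cT}$ and $k\in\cT$, together with all mixtures $(e^r\beta+\beta')/(e^r+1)$ of two of them in which $r$ is a multiple of $1/N$ and $|r|\le\ln(2N\Lambda/\rho_0)$. Since $L=O(\log(KN\Lambda))$, the sizes of $J$ and $\cB$ are as claimed.

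Let $\beta^+$ and $\beta^-$ be the functions that \eqref{eq:move} provides for $(\theta,+)$ and $(\theta,-)$. Write $g^\pm=g(x,\beta^\pm)$. Then
\[
g^+>\theta-\frac1N,\qquad g^-<\theta+\frac1N,\qquad \frac12\rho_{j_{(\theta,\pm)}}\nu(x)\le\mu(x,\beta^\pm)\le\Lambda\nu(x).
\]
By \eqref{eq:reply}, both functions satisfy \ref{a2}, and hence so does every mixture of them. If $g^+\le\theta+1/N$, then $\beta^+$ is an anchor. If $g^-\ge\theta-1/N$, then $\beta^-$ is an anchor.

Otherwise $g^-<\theta-1/N$ and $g^+>\theta+1/N$. Put $\Delta=\ln\big(\mu(x,\beta^+)/\mu(x,\beta^-)\big)$, so that $|\Delta|\le\ln(2\Lambda/\rho_0)$. The mixture $(e^r\beta^++\beta^-)/(e^r+1)$ gives Alice the expectation
\[
g^-+(g^+-g^-)\frac{e^{r+\Delta}}{1+e^{r+\Delta}}.
\]
This is $\frac14$-Lipschitz in $r$. It equals $\theta$ when $e^{r+\Delta}=(\theta-g^-)/(g^+-\theta)$, a number in $[1/N,N]$. The solution thus has $|r|\le\ln(2N\Lambda/\rho_0)$. Moving it toward zero to the next multiple of $1/N$ gives a member of $\cB$ that satisfies \ref{a1}.
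\end{proof}

\section{Decoys}
\label{sec:protocol}

I first design a protocol for one given true distribution. The minimax theorem will then remove the need to know it.

\begin{prop}
\label{prop:fixed}
Let $K\ge4$ and $Q\le KP$. There is a private-coin protocol, of length at most \eqref{eq:length}, under which the agents fail to $\eps$-agree with probability at most $\delta/2$ when the state is drawn from $Q$.
\end{prop}

Apart from the minimax theorem, the one outside result needed is Aaronson's bound for his discretized standard protocol.

\begin{thm}[\citealp{aaronson}]
\label{thm:aaronson}
For every prior, every $f$ with values in $[0,1]$, and all $\eps',\gamma\in(0,1)$, there is a deterministic protocol of length $O(1/(\gamma\eps'^2))$ after which the agents fail to $\eps'$-agree with probability at most $\gamma$ under that prior.
\end{thm}

Set
\[
N=\Big\lceil\frac4\eps\Big\rceil,\qquad \eta=\frac\delta{10},\qquad \Lambda=\frac{2N}\eta,\qquad R=\Big\lceil\frac1\eta\ln\frac N\eta\Big\rceil,\qquad \gamma=\frac{\eta^2}{240N^8R}.
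\]
Let $\ell_0=O(N^2/\gamma)$ be an integer that exceeds the length bound of Theorem \ref{thm:aaronson}, for $\eps'=\eps/2$, by at least $2\lceil\log N\rceil$. Let $\ell=NR\ell_0$.

\subsection{The Script}

The \emph{script} is an auxiliary private-coin protocol in which there are no decoys. From here on, $a_m$ and $b_m$ always refer to the script. Define
\[
P_m(x,y)=a_m(x)b_m(y)P(x,y),\qquad p(m)=|P_m|,\qquad p(x,m)=\sum_yP(x,y)b_m(y),
\]
and define $Q_m$, $q(m)$ and $q(x,m)$ in the same way from $Q$. Then $Q_m\le KP_m$. Under $Q$, the probability that Alice's signal is $x$ and the script reaches $m$ is $a_m(x)q(x,m)$. All these quantities depend only on the part of the script that precedes $m$, so they can be used to define what follows it. Wherever a rule involves a zero denominator, or a string that encodes nothing, an arbitrary choice is fixed.

The script runs in rounds $t=1,2,\dots$. A round that begins at transcript $u$ has four steps.

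\begin{enumerate}[label=\textsc{s}\arabic*,ref=\textsc{s}\arabic*]
\item\label{s1} Apply Lemma \ref{lem:anchor} to $\mu=P_u$ and $\nu=Q_u$. Alice sends $j$ with probability $\alpha_j(x)$.
\item\label{s2} Bob announces his rounded expectation, that is, the $\theta_t$ with $y\in B_{j,\theta_t}$. If $\theta_t=\theta_s$ for some $s<t$, the script \emph{ends by repetition}.
\item\label{s3} Alice names a member $\beta_t$ of $\cB$. She names an anchor for $(x,j,\theta_t)$ if $\cB$ contains one.
\item\label{s4} The agents make up to $R$ trials, as described next.
\end{enumerate}

Consider a trial that begins at transcript $v$. Let $\Pi_v$ be the protocol of Theorem \ref{thm:aaronson} for the prior $P_v/p(v)$, with parameters $\eps/2$ and $\gamma$. Let $F_v$ be the set of states in which $\Pi_v$, starting from that prior, leaves the expectations more than $\eps$ apart.

If $Q_v(F_v)\le\eta\,q(v)$, the agents run $\Pi_v$ and the script \emph{ends directly}. This case includes $q(v)=0$.

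Otherwise they \emph{rehearse} $\Pi_v$. They send the bits of $\Pi_v$, and then each reports the rounded expectation that $\Pi_v$ would have produced. Before each bit that Bob sends in a rehearsal, Alice inserts a \emph{forecast}. She computes the probability $z$ that this bit will be $1$, under $Q$ and the script, given $x$ and the transcript so far, and she sends $\lfloor\ell z\rfloor$. The forecasts play no part in computing the bits of $\Pi_v$ or the reports. If the two reports differ by more than $3\eps/4$, there is an \emph{alarm} and the next round begins. If not, the next trial begins. After $R$ rehearsals without an alarm, the script is \emph{abandoned}.

\medskip
Three properties of the script will be used. First, $|\Theta|=N$, so there are at most $N+1$ rounds, and at most $N$ of them reach \ref{s3}. In particular at most $\ell$ bits are forecast.

Second, rounding changes the gap between two expectations by at most $1/N\le\eps/4$. So a gap above $\eps$ causes an alarm, and an alarm requires a gap above $\eps/2$. Conditional on the transcript at the start of a rehearsal,
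\begin{equation}
\label{eq:alarm}
\text{an alarm has probability at least $\eta$ under $Q$ and at most $\gamma$ under $P$.}
\end{equation}

Third, a forecast determines the number $\pi=(\lfloor\ell z\rfloor+1)/(\ell+2)$, which satisfies
\begin{equation}
\label{eq:forecast}
\pi\ge\frac{\ell}{\ell+2}\,z,\qquad 1-\pi\ge\frac{\ell}{\ell+2}\,(1-z).
\end{equation}

\subsection{The Protocol}

In the actual protocol Alice follows the script. Bob privately draws a role. With probability $1-\eta$ he is \emph{sincere} and follows the script. For each $s\in\{1,\dots,N\}$, with probability $\eta/N$ he is an \emph{$s$-decoy}.

An $s$-decoy follows the script until step \ref{s2} of round $s$. From then on he behaves as follows.
\begin{itemize}[nosep]
\item In each step \ref{s2}, including that of round $s$, he announces a uniformly random element of $\Theta$.
\item He answers each forecast by sending $1$ with probability $\pi$.
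\item He sends zeros if the script ends directly.
\end{itemize}

When the script is over, Bob sends one last bit, the \emph{confirmation}. A sincere Bob sends $1$. An $s$-decoy sends $0$, unless the script has ended by repeating $\theta_s$ in a round $t>s$. In that case he sends $1$ with probability $\beta_s(y)$, as in Remark \ref{rmk:steer}.

\begin{proof}[Proof of Proposition \ref{prop:fixed}]
\emph{Length.} Steps \ref{s1}--\ref{s3} use $O(N^2\log\log(KN\Lambda))$ bits in all. The trials and the confirmation use $O(\ell\log\ell)$ bits. We have $\ell=O(N^{11}R^2\eta^{-2})$, so
\[
\ell\log\ell=O\big(N^{11}\eta^{-4}\log^3(N/\eta)\big)=O(N^{12}\eta^{-5}).
\]
Also $\log\log(KN\Lambda)\le\log\log K+\log\log(N\Lambda)$. This gives \eqref{eq:length}.

\medskip\noindent\emph{Four exceptional events.}
Bob is a decoy with probability $\eta$. When he is sincere, the state and the transcript are distributed as in the script. I will bound the $Q$-probability of each of four events in the script by $\eta$, and then show that outside them a sincere Bob agrees with Alice. The total failure probability is then at most $5\eta=\delta/2$.

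\smallskip
(a) \emph{The script is abandoned.} By \eqref{eq:alarm}, this has probability at most $N(1-\eta)^R\le\eta$.

\smallskip
(b) \emph{The script ends directly from some $v$, and the state lies in $F_v$.} The transcripts $v$ from which the script ends directly are mutually exclusive. So this has probability at most $\eta\sum_vq(v)\le\eta$.

\smallskip
(c) \emph{Alice has no anchor to name in some step \ref{s3}.} The transcripts $u$ at which a given round begins are mutually exclusive. Summing \eqref{eq:noanchor} over them bounds the probability for that round by $2/\Lambda$. The total is at most $2N/\Lambda=\eta$.

\smallskip
For the last event, let $m$ be a transcript that ends by repeating $\theta_s$ in round $s+d$, where $d\ge1$. The index $s$ is unique, because the earlier announcements are distinct. Let $u$, $u'$ and $u''$ be the initial segments of $m$ at the start of round $s$, after its step \ref{s1}, and after its step \ref{s2}.

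\smallskip
(d) \emph{The script ends at such an $m$, and}
\begin{equation}
\label{eq:bad}
p(x,m)>\frac{\eta\,p(u'')}{120\,N^{d+5}\,q(u')}\;q(x,m).
\end{equation}
Only segments with $q(u'')>0$ matter, and for these $p(u'')$ and $q(u')$ are positive. Fix $u''$ and $d$. To get from $u''$ to round $s+d$, the script needs an alarm in each of $d$ rounds. By \eqref{eq:alarm}, each has conditional probability at most $R\gamma$ under $P$. Hence the transcripts $m$ with this $u''$ and $d$ satisfy $\sum_mp(m)\le(R\gamma)^dp(u'')$. Summing over those $m$ and over the $x$ that satisfy \eqref{eq:bad},
\[
\sum_{m,x}a_m(x)q(x,m)
\le\frac{120N^{d+5}q(u')}{\eta\,p(u'')}\sum_m p(m)
\le\frac{120N^5}{\eta}\,(NR\gamma)^d\,q(u').
\]
Each $u'$ has at most $N$ continuations $u''$. For each of the $N$ values of $s$, the numbers $q(u')$ sum to at most $1$. Since $NR\gamma\le\frac12$, event (d) has probability at most
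\[
\frac{120N^7}{\eta}\sum_{d\ge1}(NR\gamma)^d\le\frac{240N^8R\gamma}{\eta}=\eta .
\]

\medskip\noindent\emph{Agreement.}
Suppose Bob is sincere and none of (a)--(d) occurs. Let $m$ be the script's transcript, which is followed by the confirmation $1$. We may assume that $(x,y,m)$ has positive probability under $Q$. Alice's strategy is that of the script, so by \eqref{eq:exp} Bob's expectation is the same as in the script.

Suppose first that the script ends directly from $v$. No decoy confirms such an ending. So Bob's type $y'$ sends his part of $m$ and confirms with probability $(1-\eta)b_m(y')$, and Alice's expectation is also the same as in the script. The two expectations are those produced by $\Pi_v$ from the prior $P_v/p(v)$. The state is outside $F_v$, so the agents $\eps$-agree.

Suppose instead that the script ends by repeating $\theta=\theta_s$ in round $s+d$. Alice has sent nothing since step \ref{s1} of that last round, so
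\begin{equation}
\label{eq:bob}
|E_B-\theta|\le\frac1{2N}.
\end{equation}
Only a sincere Bob or an $s$-decoy can confirm this ending. Therefore Bob's type $y'$ sends his part of $m$ and confirms with probability
\begin{equation}
\label{eq:weights}
(1-\eta)\,b_m(y')+c\,b_u(y')\beta_s(y'),\qquad\text{where } c=\frac\eta N\cdot\frac1{N^{d+1}}\cdot\kappa .
\end{equation}
The factor $N^{-(d+1)}$ accounts for the announcements in rounds $s,\dots,s+d$. The factor $\kappa$ is the product, over the forecast bits that follow $u''$, of $\pi$ if the bit is $1$ and $1-\pi$ if it is $0$. The number $c$ does not depend on $y'$.

Now $q(x,m)/q(x,u)$ is the product, over all of Bob's messages after $u$, of their $Q$-probabilities given $x$ and the preceding transcript. Dropping the messages that are not forecast can only increase this product. At most $\ell$ bits are forecast, so \eqref{eq:forecast} gives
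\begin{equation}
\label{eq:kappa}
\kappa\ge\Big(\frac\ell{\ell+2}\Big)^{\ell}\frac{q(x,m)}{q(x,u)}\ge e^{-2}\,\frac{q(x,m)}{q(x,u)}.
\end{equation}

Since (c) did not occur, $\beta_s$ is an anchor for the measures $\mu=P_u$ and $\nu=Q_u$. For these measures and Alice's message $j$ in round $s$, we have $\nu(x)=a_u(x)q(x,u)$, $\nu(\alpha_j)=q(u')$ and $\mu(\alpha_j,B_{j,\theta})=p(u'')$. After cancelling $a_u(x)$, condition \ref{a2} reads
\begin{equation}
\label{eq:mass}
\sum_{y'}P(x,y')\,b_u(y')\beta_s(y')\ge\frac{q(x,u)\,p(u'')}{16N^2q(u')}.
\end{equation}
Let $W$ be $c$ times the left side of \eqref{eq:mass}. This is the weight of the decoys in Alice's posterior, before normalization. By \eqref{eq:kappa}, \eqref{eq:mass} and $16e^2<120$,
\[
W\ge\frac{\eta\,p(u'')}{120\,N^{d+4}\,q(u')}\;q(x,m)>0 .
\]
The weight of the sincere Bob is $(1-\eta)p(x,m)$. Since \eqref{eq:bad} fails, this is at most $W/N$.

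By \eqref{eq:exp} and \eqref{eq:weights}, Alice's expectation is therefore an average of $g(x,\beta_s)$ and a number in $[0,1]$, with weight at most $1/N$ on the latter. By \ref{a1}, $|E_A-\theta|\le2/N$. Together with \eqref{eq:bob}, this gives $|E_A-E_B|\le5/(2N)<\eps$.
\end{proof}

It remains to make one protocol serve for every unforeseen event.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
To each private-coin protocol of length at most \eqref{eq:length}, associate the vector of its failure probabilities in the states of the support of $P$. Let $V$ be the closed convex hull of these vectors, a compact set. By Lemma \ref{lem:ext}, the distributions of surprise at most $K$ also form a compact convex set.

Proposition \ref{prop:fixed} says that for each such $Q$, some $e\in V$ has $\sum_\omega Q(\omega)e(\omega)\le\delta/2$. By the minimax theorem, a single $e\in V$ satisfies this for all such $Q$. Approximate $e$ within $\delta/2$ in every coordinate by a finite convex combination of failure vectors, and let the protocol be the corresponding lottery. The outcome of the lottery is public and independent of the state, so the agents' expectations are those of the private-coin protocol that was drawn. The failure probability is thus at most $\delta$ under every $Q$ of surprise at most $K$.
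\end{proof}

\begin{rmk}
Theorem \ref{thm:upper} counts bits and says nothing about the computation needed to choose them. It concerns agreement, which need not bring accuracy. It also relies on randomization and on a positive failure probability. I do not know whether order $\log\log K$ bits suffice for a deterministic protocol that must succeed in every state of probability at least $1/K$.
\end{rmk}

\section{Remarks on Earlier Work}
\label{sec:lit}

\citet{aumann} showed that Bayesians with a common prior cannot agree to disagree, and \citet{gp82} showed that announcing posteriors back and forth leads to consensus. The closest work to this paper is \citet{aaronson}. The model, the question (see his Section 3) and Theorem \ref{thm:aaronson} are his. He also showed that weakening one's messages can speed up agreement. He expected some states to need communication linear in the length of the signals, and the example of Section \ref{sec:lower} behaves in this way. Theorem \ref{thm:upper} shows that, for randomized protocols, this requires the most extreme kind of prior. I know of no earlier general bound that is sublogarithmic in the surprise.

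Later quantitative work weakens other assumptions. \citet{collina} dispense with the prior, but ask that the agents be calibrated against the realized outcomes, which Bayesians with a mistaken prior need not be. \citet{nayebi} allows different priors, with an upper bound that grows linearly in the number of states. \citet{pst} prove agreement theorems under approximate common knowledge, and \citet{fnw} ask when agreement implies accuracy.

Another line of work studies what can happen in a single state when the agents simply announce their beliefs. \citet{dls} characterize the dialogues that are consistent with a common prior. \citet{gp23} show that any finite dialogue can be rationalized, so such agents may disagree for as long as one likes. Corollary \ref{cor:state} bounds how long they need to disagree if they choose their messages well.

The idea of conditioning an extension of the prior is taken from \citet{piermont}. He uses it to describe how a single decision maker should respond to evidence she had not conceived of, and he notes that such evidence can move her beliefs almost arbitrarily. Here that freedom is the resource from which the protocol is built. The bounded ratio condition of Lemma \ref{lem:ext} appears in \citet{dz}, as the grain of truth in \citet{kl}, and as a test of Bayesian rationality in \citet{molavi}.

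Several devices in the proofs have precedents. Steering a posterior with a private coin is the splitting technique of \citet{am} and \citet{kg}. A decoy gains credibility in the way a commitment type does in \citet{fl}. The forecasts follow the principle, familiar from \citet{br}, that a message should be charged against the listener's own prediction of it. The game in Lemma \ref{lem:anchor} resembles the minimax proof of the hard-core lemma \citep{impagliazzo}, and the passage from one true distribution to all of them is the principle of \citet{yao}. The lower bound is a weighted form of the fooling set argument for the greater-than function \citep{kn}.

\end{document}
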